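\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bW}{\bm{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
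\newcommand{\dil}{\mathrm{dil}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Complete hierarchies and exact stability constants]{Complete stability hierarchies of the Heisenberg Uncertainty Principle for solenoidal fields and exact stability constants of Caffarelli--Kohn--Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do, Duong, Lam, Lu and Nguyen recently bounded the dilation invariant deficit of the Heisenberg Uncertainty Principle for solenoidal fields from below by a finite chain of squared distances, and proved a similar estimate for a second order Caffarelli--Kohn--Nirenberg (CKN) inequality. They left open the optimal constants attached to the generator of the dilations. We determine these constants. Our first main result, for solenoidal fields in dimension $N\ge3$ and derivatives of any order, is an infinite chain in which every constant is sharp, together with a characterization of all admissible sequences of constants. In the plane we find a different optimal chain. Our second main result is the sharp stability constant of the second order CKN inequality for every $a>-1$, with all equality cases. It equals $\frac12\min\{4(1+a)\kappa,\sqrt{(N+2a)^2+4N-4}-(N+2a)\}$, where $\kappa\in(1,\frac e{e-1})$ is the root of an explicit equation. For $a$ near $-1$ it lies strictly between the previously known bound and the local constant, and it is attained by a function with two nearest extremals. The same method gives the sharp constant for the first order $L^2$-CKN inequalities.
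\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{The Heisenberg Uncertainty Principle for solenoidal fields}
For a vector field $\bU$ on $\R^N$ and an integer $m\ge0$, let $\nabla^m\bU$ be the tensor of all its derivatives of order $m$, and put
\[
A(\bU):=\int_{\R^N}|\nabla^{m+1}\bU|^2dx,\quad
B(\bU):=\int_{\R^N}|x|^2|\nabla^m\bU|^2dx,\quad
\|\bU\|^2:=\int_{\R^N}|\nabla^m\bU|^2dx .
\]
The Heisenberg Uncertainty Principle (HUP), applied to $\nabla^m\bU$, gives
\begin{equation}\label{HUP}
A(\bU)^{\frac12}B(\bU)^{\frac12}\ \ge\ C\,\|\bU\|^2
\end{equation}
with $C=\frac N2$. Maz'ya \cite[Section 3.9]{Maz18} asked for the best constant when $m=0$ and $\bU$ is solenoidal, that is, divergence-free. It is $2$ for $N=2$, by Cazacu, Flynn and Lam \cite{CFL22}, and $1+\frac12\sqrt{N^2-4N+12}$ for $N\ge3$, by Hamamoto \cite{Ham23}. The case $m=1$ was solved in \cite{DDLLN2}. We write $\omega_0=\omega_0(N,m)$ for the best constant on solenoidal fields. The deficits in product form and in sum form are
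\[
\delta_1(\bU):=A(\bU)^{\frac12}B(\bU)^{\frac12}-\omega_0\|\bU\|^2,\qquad
\delta_2(\bU):=A(\bU)+B(\bU)-2\omega_0\|\bU\|^2 .
\]
Both $\delta_1$ and $\|\cdot\|$ are invariant under the dilations $\bU_\lambda:=\lambda^{N/2-m}\bU(\lambda\,\cdot)$. Distances between solenoidal fields are measured in $\|\cdot\|$, and $\cF^{\dil}:=\{\bE_\lambda:\bE\in\cF,\ \lambda>0\}$.

\subsection{The Caffarelli--Kohn--Nirenberg inequalities}
For $N\ge2$ and $a>-1$, the second order CKN inequality of \cite{CFL23} states that
\begin{equation}\label{CKN2}
\delta_{1,a}(f):=\Big(\int_{\R^N}\frac{|\Delta f|^2}{|x|^{2a}}\Big)^{\frac12}\Big(\int_{\R^N}|x|^{2+2a}|\nabla f|^2\Big)^{\frac12}-\frac{N+4a+2}{2}\int_{\R^N}|\nabla f|^2\ \ge\ 0 .
\end{equation}
Its extremals are the functions $c\,\varphi_0(\lambda\,\cdot)$, where $\varphi_0(x)=\exp\big(-\frac{|x|^{2+2a}}{2+2a}\big)$. Its first order counterpart \cite{CKN}, with the sharp constant of Catrina and Costa \cite{CC09}, is
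\begin{equation}\label{CKN1}
\delta_{1,a,b}(u):=\Big(\int_{\R^N}\frac{|\nabla u|^2}{|x|^{2b}}\Big)^{\frac12}\Big(\int_{\R^N}\frac{|u|^2}{|x|^{2a}}\Big)^{\frac12}-\frac{|p|+|d|}{2}\int_{\R^N}\frac{|u|^2}{|x|^{a+b+1}}\ \ge\ 0 ,
\end{equation}
where $a,b\in\R$, $p:=1+b-a\ne0$ and $d:=N-2-2b$.

\subsection{Sharp stability}
Since the work of Brezis and Lieb \cite{BL85} and of Bianchi and Egnell \cite{BE91} on the Sobolev inequality, one asks for the largest multiple of the squared distance to the extremals that is dominated by the deficit. This number need not be a spectral gap: for the Sobolev inequality, K\"onig \cite{Kon23} showed that it is strictly smaller than the local constant. For the scalar HUP, stability was proved in \cite{MV21,Fat21} and the sharp constant was found in \cite{CFLL24}. We refer to \cite{DoLL26,HY25,DLLNfrac} for the second order HUP, and to \cite{DLLN26} for \eqref{CKN1}. Our starting point is the following pair of results of Do, Duong, Lam, Lu and Nguyen.

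\begin{theorema}[{\cite[Theorems 1.1 and 1.2]{DDLLN1}}]\label{ThA}
Let $m=0$. There are explicit finite dimensional spaces $\cE_1\subset\cE_2$ of poloidal fields and $\cT_1\subset\cT_2$ of toroidal fields such that, for $N\ge4$ and all solenoidal $\bU$,
\begin{align*}
2\delta_1(\bU)\ \ge\ &\Lambda_1\dist(\bU,\cE_1^{\dil})^2+\Lambda_2\dist(\bU,(\cE_1+\cT_1)^{\dil})^2\\
&+\Lambda_3\dist(\bU,(\cE_2+\cT_1)^{\dil})^2+\Lambda_4\dist(\bU,(\cE_2+\cT_2)^{\dil})^2,
\end{align*}
where $\Lambda_1=N-\sqrt{N^2-4N+12}$, $\Lambda_2=\sqrt{N^2+16}-N$, $\Lambda_3=2-\Lambda_2$ and $\Lambda_4=2-\Lambda_1$. For $N=3$ the same holds with $\Lambda_1=\Lambda_3=0$ and $\Lambda_2=\Lambda_4=2$. In both cases the first nonzero constant is sharp.
\end{theorema}

\begin{theorema}[{first term of \cite[Theorem 1.7]{DDLLN1}}]\label{ThB}
Let $N\ge2$, $a>-1$ and $C_k(N,a):=\sqrt{(N+2a)^2+4k(k+N-2)}-(N+2a)$. Then
\[
\delta_{1,a}(f)\ \ge\ \tfrac12\min\{4(1+a),C_1(N,a)\}\inf_{c\in\R,\,\lambda>0}\int_{\R^N}\big|\nabla\big(f-c\,\varphi_0(\lambda\,\cdot)\big)\big|^2dx .
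\]
The constant is sharp if $C_1(N,a)\le4(1+a)$, that is, if $a\ge a_*(N):=\frac{\sqrt{N^2+4N-4}-N-6}{8}$.
\end{theorema}

The inequality of Theorem \ref{ThB} was also obtained by Chen \cite{Chen}, and \cite[Theorem 1.3(ii)]{DDLLN2} is the analogue of Theorem \ref{ThA} for $m=1$ and $N\ge2$. All these estimates come from a spectral problem at a fixed scale. That problem cannot decide optimality once the first radial excitation of an extremal is involved, because this excitation is tangent to the set of extremals. Three questions were left open for this reason.
\begin{enumerate}
\item[(Q1)] Theorem \ref{ThA} implies $\delta_1(\bU)\ge2\dist(\bU,(\cE_2+\cT_2)^{\dil})^2$. Is the constant $2$ sharp \cite[after Corollary 1.5]{DDLLN1}?
\item[(Q2)] Is the last constant of the chain for $m=1$ sharp \cite[after Theorem 1.3]{DDLLN2}?
\item[(Q3)] What is the sharp constant in Theorem \ref{ThB} for $a<a_*(N)$ \cite[end of Section 6]{DDLLN1}?
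\end{enumerate}
We answer all three, and we extend Theorem \ref{ThA} to an optimal infinite chain for every $m$.

\subsection{Main results}
Put
\begin{equation}\label{nuPT}
\begin{aligned}
\nu_k^P&:=1+\tfrac12\sqrt{(N+2k-2)^2+4m(N-1)-4(N-3)},\\
\nu_k^T&:=1+\tfrac12\sqrt{(N+2k-2)^2+4m(N-1)} .
\end{aligned}
\end{equation}
We show in Proposition \ref{prop:diag} that the eigenvalues of $\frac12(A+B)$ relative to $\|\cdot\|^2$ on solenoidal fields are
\[
\nu_k^P+2n,\ \ \nu_k^T+2n\quad(k\ge1,\ n\ge0)\ \text{ if }N\ge3,\qquad
\nu_k^P+2n\quad(k,n\ge0)\ \text{ if }N=2 .
\]
Let $\omega_0<\omega_1<\cdots$ be the distinct numbers in this list, and let $\cF_j$ be the span of the eigenfields with eigenvalue at most $\omega_j$. This space is finite dimensional, and \eqref{EYn} gives an explicit basis. We denote by $J$ the index for which $\omega_{J+1}=\omega_0+2$.

\begin{theorem}\label{thm:chain}
Let $N\ge3$ and $m\ge0$.
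\begin{enumerate}
\item[(i)] For every solenoidal field $\bU\neq0$, with $\lambda_*:=(B(\bU)/A(\bU))^{1/4}$,
\begin{equation}\label{chain}
\delta_1(\bU)=\sum_{j=0}^\infty(\omega_{j+1}-\omega_j)\dist(\bU_{\lambda_*},\cF_j)^2\ \ge\ \sum_{j=0}^\infty(\omega_{j+1}-\omega_j)\dist(\bU,\cF_j^{\dil})^2 .
\end{equation}
\item[(ii)] Let $\beta_0,\beta_1,\ldots\ge0$. The inequality $\delta_1(\bU)\ge\sum_j\beta_j\dist(\bU,\cF_j^{\dil})^2$ holds for all solenoidal $\bU$ if and only if
\begin{equation}\label{adm}
\beta_0+\dots+\beta_j\ \le\ \omega_{j+1}-\omega_0\qquad\text{for all }j\ge0 .
\end{equation}
\end{enumerate}
In particular, no constant in the last sum of \eqref{chain} can be increased while the preceding ones are kept, even if all the later terms are dropped.
\end{theorem}

For $m=0$, the terms $j\le J$ of \eqref{chain} are those of Theorem \ref{ThA} (see Remark \ref{rem:ident}), so all the constants there are sharp. For $m=0$ and $N=3$ we have $\omega_j=\frac52+j$, and the chain reads
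\[
\delta_1(\bU)\ \ge\ \sum_{j=0}^\infty\dist(\bU,\cF_j^{\dil})^2 .
\]
The possibility of continuing the fixed-scale chains is mentioned in \cite{DDLLN1,DDLLN2}. The main point of Theorem \ref{thm:chain} is part (ii), in which each distance is minimized over its own scale.

\begin{corollary}\label{cor:single}
Let $N\ge3$ and $m,j\ge0$. The best constant in $\delta_1(\bU)\ge\beta\dist(\bU,\cF_j^{\dil})^2$ is $\beta=\omega_{j+1}-\omega_0$. For $j=J$ it equals $2$, and it is attained by a field with $\delta_1(\bU)>0$.
\end{corollary}

Thus the answer to (Q1), and to (Q2) for $N\ge3$, is yes. The proof uses that $\dim\cF_0\ge2$. In the plane, and for \eqref{CKN2} and \eqref{CKN1}, the extremals at a given scale form a line, and new constants appear. For $\nu>0$ and $1<\kappa\le2$ define
\begin{equation}\label{Phi}
p_n(t):=(1-t)^\nu\frac{(\nu)_n}{n!}\,t^n,\qquad
\Phi_\nu(\kappa):=\max_{0<t<1}\ \sum_{n\text{ odd}}\frac{p_n(t)}{\kappa-n},
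\end{equation}
where $(\nu)_n=\nu(\nu+1)\cdots(\nu+n-1)$. By Lemma \ref{lem:kappa}, each of the following equations has exactly one root in $(1,2)$:
\begin{equation}\label{kappa}
\kappa=\kappa(\nu):\quad\kappa\,\Phi_\nu(\kappa)=1;\qquad\qquad
\kappa=\kappa(\nu,\alpha):\quad\alpha\,\Phi_\nu(\kappa)=1\quad(0<\alpha\le2).
\end{equation}
At these roots the maximum in \eqref{Phi} is attained at a single point $t_*$, and $\kappa(\nu)<\frac e{e-1}$. For orientation only, a numerical evaluation gives $\kappa(2)\approx1.390$, and $\kappa(\nu)\approx1.533$ for very large $\nu$.

\begin{theorem}\label{thm:plane}
Let $N=2$ and $m\ge0$. Put $\kappa:=\kappa\big(\omega_0,\frac{\omega_1-\omega_0}2\big)$, and let $\omega'$ be the smallest of the numbers $\nu_k^P+2n$ $(k\ge1,\ n\ge0)$ that is at least $\omega_0+2$. The largest $\beta$ such that
\begin{equation}\label{plane}
\delta_1(\bU)\ \ge\ \sum_{j=0}^{J-1}(\omega_{j+1}-\omega_j)\dist(\bU,\cF_j^{\dil})^2+\beta\dist(\bU,\cF_J^{\dil})^2
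\end{equation}
holds for all solenoidal $\bU$ is $\beta=\min\{\omega_0+2\kappa,\ \omega'\}-\omega_J$. If $\omega_0+2\kappa\le\omega'$, which is the case for $m=0,1$, then with this $\beta$ no positive multiple of any $\dist(\bU,\cF_j^{\dil})^2$, $j>J$, can be added to the right-hand side.
\end{theorem}

So the answer to (Q2) for $N=2$ is no: the last constant $2+\sqrt2-\sqrt{11}$ of \cite{DDLLN2} improves to $2\kappa+\sqrt2-\sqrt{11}$, and the optimal chain ends there.

We turn to (Q3). Put
\[
q:=2+2a,\qquad\nu:=\frac{N+4a+2}{2+2a},\qquad\gamma_k:=N+2a+k+\tfrac12C_k(N,a).
\]
With $r=|x|$ and the Laguerre polynomials $L_n^{(\nu-1)}$, define a radial function $\varphi_*$ (up to an additive constant) and functions $\psi_{\bm b}$, $\bm b\in\R^N$, by
\[
\varphi_*'(r)=r^{q-1}e^{-\frac{r^q}q}\sum_{n\text{ odd}}\frac{t_*^{n/2}}{\kappa(\nu)-n}L_n^{(\nu-1)}\Big(\frac{2r^q}q\Big),\qquad
\psi_{\bm b}(x)=(\bm b\cdot x)\,{}_1F_1\Big(\frac{\gamma_1}q,\frac{N+q}q,-\frac{r^q}q\Big).
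\]

\begin{theorem}\label{thm:2nd}
Let $N\ge2$ and $a>-1$, and set $K_0:=4(1+a)\kappa(\nu)$ and $K_1:=C_1(N,a)$. For all real-valued $f$,
\begin{equation}\label{stab2}
\delta_{1,a}(f)\ \ge\ \tfrac12\min\{K_0,K_1\}\inf_{c\in\R,\,\lambda>0}\int_{\R^N}\big|\nabla\big(f-c\,\varphi_0(\lambda\,\cdot)\big)\big|^2dx ,
\end{equation}
and the constant is sharp. Equality holds exactly for the dilates of the following functions, where $c\in\R$ and $\bm b\in\R^N$:
\begin{itemize}
\item $c\varphi_0$ and $c\varphi_*$, if $K_0<K_1$;
\item $c\varphi_0+\psi_{\bm b}$, if $K_0>K_1$;
\item $c\varphi_0+\psi_{\bm b}$ and $c\varphi_*+\psi_{\bm b}$, if $K_0=K_1$.
\end{itemize}
\end{theorem}

The constant in \eqref{stab2} exceeds that of Theorem \ref{ThB} for every $a<a_*(N)$. When $K_0<K_1$, which holds for $a$ near $-1$, it is also strictly smaller than the local constant $\frac12\min\{8(1+a),K_1\}$ indicated in \cite[Section 6]{DDLLN1}.

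\begin{theorem}\label{thm:1st}
Let $N\ge2$ and $p\ne0$, and let $\mathcal M$ be the set of extremals of \eqref{CKN1}. For all real-valued $u$,
\[
\delta_{1,a,b}(u)\ \ge\ \min\Big\{|p|\,\kappa\Big(1+\frac{|d|}{|p|}\Big),\ \frac{\sqrt{d^2+4N-4}-|d|}2\Big\}\inf_{v\in\mathcal M}\int_{\R^N}\frac{|u-v|^2}{|x|^{a+b+1}}dx .
\]
The constant is sharp, and it is attained by a function outside $\mathcal M$.
\end{theorem}

With $1$ in place of $\kappa(\cdot)$, these two inequalities are \cite[Theorem 1.3]{Chen} and \cite[Theorem 1.1]{DLLN26}, where the constants are stated to be sharp for all parameters. Our results show that, for real-valued functions, this sharpness fails when the radial term is strictly the smaller one. It does hold for complex-valued functions (Remark \ref{rem:complex}), and the fixed-scale results of those papers are not affected. For the plane and for the CKN inequalities we do not describe all admissible sequences of constants, as Theorem \ref{thm:chain}(ii) does for $N\ge3$.

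\subsection{Notation and conventions}
Functions, fields and sequences are real-valued unless stated otherwise. Solenoidal fields are taken in the completion $X_m$ of the solenoidal Schwartz fields under $(A+B)^{1/2}$. For \eqref{CKN2} we use the completion $Z_a$ of $\{f\in C_c^\infty(\R^N):\int|\Delta f|^2|x|^{-2a}<\infty\}$, and for \eqref{CKN1} the completion of $C_c^\infty(\R^N\setminus\{0\})$. In both cases the squared norm is the sum of the two integrals in the product. The sum-form deficits $\delta_{2,a}$ and $\delta_{2,a,b}$ are defined in the same way as $\delta_2$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the scalar product and the norm of $\ell^2$.

\subsection{Strategy}
After a change of variables, each problem contains copies of one Laguerre model, in which the dilated ground states form an explicit curve $z\mapsto g_z$ in $\ell^2$. For solenoidal fields we reach this model by the Fourier transform, as in \cite{DLLNfrac,DDLLN1,DDLLN2}. We transform the field itself rather than its potentials, which treats all blocks and all $m$ at once.

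If $\dim\cF_0\ge2$, a large extremal placed in one copy of the model fixes the scale of the nearest point in $\cF_j^{\dil}$ and adds nothing to $\delta_2$. This gives Theorem \ref{thm:chain}. Otherwise we face a nonconvex problem: a quadratic form with two negative directions has to be controlled by $\sup_z\langle c,g_z\rangle^2$. We solve it by constructing a path of convex combinations of the vectors $\pm g_z$, each of which controls one direction of the negative plane.

Section \ref{sec:pre} sets up the model, and Section \ref{sec:1d} solves the nonconvex problem. Section \ref{sec:sol} treats solenoidal fields, and Section \ref{sec:CKN} the CKN inequalities.

\section{Preliminaries}\label{sec:pre}

\subsection{The Laguerre model}
For $\nu\ge1$ and $w\in C_c^\infty(0,\infty)$ put
\[
Q_\nu[w]:=\int_0^\infty\Big(|w'|^2+\frac{\nu(\nu-2)}{4s^2}w^2\Big)ds,\qquad P[w]:=\int_0^\infty w^2ds,\qquad I[w]:=\int_0^\infty w^2\,\frac{ds}s .
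\]
An integration by parts gives, for $c\in\R$,
\begin{equation}\label{ibp}
\int_0^\infty\Big|w'-\frac cs w\Big|^2ds=\int_0^\infty\Big(|w'|^2+\frac{c^2-c}{s^2}w^2\Big)ds .
\end{equation}
Hence $Q_\nu\ge0$ and $Q_\nu[w]+P[w]-\nu I[w]=\int_0^\infty|w'-\frac\nu{2s}w+w|^2ds\ge0$. The completion $\cD_\nu$ of $C_c^\infty(0,\infty)$ under $(Q_\nu+P)^{1/2}$ is therefore a subspace of $L^2(ds/s)$. By Hardy's inequality, $\cD_\nu=H_0^1(0,\infty)$ if $\nu>1$. The functions
\[
e_n(s)=e_n^\nu(s):=\Big(\frac{n!}{\Gamma(n+\nu)}\Big)^{\frac12}(2s)^{\frac\nu2}e^{-s}L_n^{(\nu-1)}(2s),\qquad n\ge0,
\]
form an orthonormal basis of $L^2(ds/s)$ \cite[Chapter V]{Szego}. For $\nu>0$, $-1<z<1$ and $c\in\ell^2$ set
\begin{equation}\label{gz}
g_z:=\Big((1-z^2)^{\frac\nu2}\sqrt{\tfrac{(\nu)_n}{n!}}\;z^n\Big)_{n\ge0},\qquad M(c):=\sup_{-1<z<1}|\langle c,g_z\rangle| .
\end{equation}
Then $(g_z)_n^2=p_n(z^2)$ and $|g_z|=1$. The $g_z$ are the $SU(1,1)$ coherent states with real parameter \cite{Per86}. The following lemma is classical; its first part is the expansion used in \cite{DLLN26,DDLLN1}.

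\begin{lemma}\label{lem:model}
Let $\nu\ge1$. A function $w=\sum_nc_ne_n$ belongs to $\cD_\nu$ if and only if $\sum_nnc_n^2<\infty$, and then $Q_\nu[w]+P[w]=\sum_n(\nu+2n)c_n^2$. The coefficient sequence of $e_0(\lambda\,\cdot)$ is $g_z$ with $z=\frac{\lambda-1}{\lambda+1}$. Consequently
\begin{equation}\label{distM}
\inf_{\tau\in\R,\,\lambda>0}I[w-\tau e_0(\lambda\,\cdot)]=|c|^2-M(c)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ibp}, $Q_\nu[s^{\nu/2}h]=\int_0^\infty|h'|^2s^\nu ds$. Cutting off at infinity and at $0$ (logarithmically if $\nu=1$) shows that $e_n\in\cD_\nu$. Laguerre's equation reads $-e_n''+\frac{\nu(\nu-2)}{4s^2}e_n+e_n=\frac{\nu+2n}se_n$. So the scalar product of $w$ and $e_n$ in $\cD_\nu$ is $(\nu+2n)c_n$, and $(e_n)$ is a complete orthogonal system in $\cD_\nu$. This proves the first assertion. The second one is the generating function $\sum_nL_n^{(\nu-1)}(x)z^n=(1-z)^{-\nu}e^{-xz/(1-z)}$, and \eqref{distM} follows by minimizing in $\tau$.
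\end{proof}

\subsection{Change of functions}
Let $p\ne0$, $d\in\R$ and $\ell\ge0$. For $u\in C_c^\infty(0,\infty)$ put
\[
s=\frac{r^p}{|p|},\qquad w(s)=r^{\frac{d+p}2}u(r),\qquad\nu=1+\frac{\sqrt{d^2+4\ell}}{|p|} .
\]
Since $ru'=r^{-\frac{d+p}2}\big(psw'-\frac{d+p}2w\big)$, formula \eqref{ibp} with $c=\frac{d+p}{2p}$ gives
\begin{equation}\label{change}
\begin{gathered}
\int_0^\infty\big(r^2|u'|^2+\ell u^2\big)r^{d-1}dr=Q_\nu[w],\\
\int_0^\infty u^2r^{d+2p-1}dr=P[w],\qquad\int_0^\infty u^2r^{d+p-1}dr=\frac{I[w]}{|p|} .
\end{gathered}
\end{equation}
If $\ell>0$, cut-off and mollification extend \eqref{change} to every $u$ for which the first two integrals are finite, and then $w\in\cD_\nu$.

\subsection{From the sum form to the product form}\label{sec:transfer}
In each of our three problems, the dilations preserving the third integral multiply the other two by reciprocal powers of $\lambda$. Therefore
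\begin{equation}\label{transfer}
\delta_1(\bU)=\min_{\lambda>0}\tfrac12\delta_2(\bU_\lambda)=\tfrac12\delta_2(\bU_{\lambda_*}),
\end{equation}
and likewise for $\delta_{1,a}$ and $\delta_{1,a,b}$; compare \cite[Lemma 5.1]{DDLLN1}. It follows that, if $\mathcal R$ is a dilation invariant functional, the inequalities $\delta_1\ge\mathcal R$ and $\frac12\delta_2\ge\mathcal R$ are equivalent. Moreover, the equality cases of the first are the dilates of the equality cases of the second.

\section{A sharp inequality for the distance to the dilated ground states}\label{sec:1d}

In this section $\nu>0$ is arbitrary. We write
\[
\eta(t):=\frac{\nu t}{1-t},\qquad
\Pi(t):=\sum_{n\text{ odd}}p_n(t)=\frac12\Big[1-\Big(\frac{1-t}{1+t}\Big)^\nu\Big],\qquad
\pi_\nu:=\Big(\frac\nu{\nu+1}\Big)^{\nu+1}<\frac1e .
\]
The binomial series and a differentiation give
\begin{equation}\label{pn}
\sum_np_n=1,\quad\sum_nnp_n=\eta,\quad tp_n'=(n-\eta)p_n,\quad\max p_1=p_1\big(\tfrac1{\nu+1}\big)=\pi_\nu .
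\end{equation}

\begin{lemma}\label{lem:kappa}
Each equation in \eqref{kappa} has a unique root in $(1,2)$. If $0<\alpha\le2$ and $\kappa=\kappa(\nu,\alpha)$, then the maximum in \eqref{Phi} is attained at a unique point $t_*$, and
\begin{equation}\label{bounds}
\kappa<1+\alpha\pi_\nu,\qquad t_*<\frac1{\nu+1} .
\end{equation}
This applies to $\alpha=\kappa=\kappa(\nu)$, and gives $\kappa(\nu)<\frac1{1-\pi_\nu}<\frac e{e-1}$.
\end{lemma}

\begin{proof}
Let $\phi(\kappa,t)$ be the sum in \eqref{Phi}. Its coefficients $\frac1{\kappa-n}$ tend to $0$, and each $p_n$ tends to $0$ as $t\to1$. So $\phi$ extends continuously to $(1,2]\times[0,1]$, with the value $0$ at $t=0$ and $t=1$. It is positive for small $t>0$. Hence the maximum is attained in $(0,1)$ and $\Phi_\nu$ is continuous. As $\frac1{\kappa-n}$ and $\frac\kappa{\kappa-n}$ decrease strictly in $\kappa$ for odd $n$, so do $\Phi_\nu(\kappa)$ and $\kappa\Phi_\nu(\kappa)$. Isolating the term $n=1$, we get
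\[
\frac{\pi_\nu}{\kappa-1}-1\ \le\ \Phi_\nu(\kappa)\ <\ \frac{\pi_\nu}{\kappa-1} .
\]
Thus $\Phi_\nu(1+)=\infty$ and $2\Phi_\nu(2)<1$, which yields the roots. The upper bound is the first inequality in \eqref{bounds}.

By \eqref{pn}, $t\partial_t\phi=(\kappa-\eta)\phi-\Pi$. At a maximum point $\phi=1/\alpha$, and so $\eta+\alpha\Pi=\kappa$ there. The function $\eta+\alpha\Pi$ is strictly increasing, and at $t=\frac1{\nu+1}$ it exceeds $1+\alpha\pi_\nu>\kappa$. This proves the assertions about $t_*$.
\end{proof}

\begin{theorem}\label{thm:1d}
Let $\nu>0$. Assume that either $\alpha=\kappa=\kappa(\nu)$, or $0<\alpha\le\frac14$ and $\kappa=\kappa(\nu,\alpha)$. Then every real sequence $c$ with $\sum_nnc_n^2<\infty$ satisfies
\begin{equation}\label{main1d}
\sum_{n\ge0}nc_n^2\ \ge\ \alpha\big(|c|^2-M(c)^2\big)+(\kappa-\alpha)\big(|c|^2-c_0^2\big).
\end{equation}
Equality holds if and only if $c$ is a multiple of $g_0=(1,0,0,\dots)$ or of the sequence $c^*$ given by
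\[
c_n^*=\frac{\alpha\sqrt{p_n(t_*)}}{\kappa-n}\quad(n\text{ odd}),\qquad c_n^*=0\quad(n\text{ even}).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: an identity.} Put $h_0:=-\alpha$ and $h_n:=n-\kappa$ for $n\ge1$. Then $h_0,h_1<0$ and $h_n>0$ for $n\ge2$. With $H(c):=\sum_nh_nc_n^2$, the inequality \eqref{main1d} reads $H(c)+\alpha M(c)^2\ge0$. For $v,v'\in\ell^2$ define
\[
(Rv)_n:=-\frac{\alpha v_n}{h_n},\qquad S(v,v'):=\langle Rv,v'\rangle,\qquad S(v):=S(v,v).
\]
Since $H(c-\tau Rv)=H(c)+2\alpha\tau\langle c,v\rangle-\alpha\tau^2S(v)$, we have for all $\tau\in\R$
\begin{equation}\label{key}
\begin{aligned}
H(c)+\alpha M(c)^2={}&H(c-\tau Rv)+\alpha\big(M(c)^2-\langle c,v\rangle^2\big)\\
&+\alpha\big(\langle c,v\rangle-\tau\big)^2+\alpha\tau^2\big(S(v)-1\big).
\end{aligned}
\end{equation}

\emph{Step 2: $g_0$ and $c^*$ give equality.} For $g_0$ this is clear. Let $z_*:=\sqrt{t_*}$ and $v_*:=\frac12(g_{z_*}-g_{-z_*})$, which is the part of $g_{z_*}$ with odd indices. Then $c^*=Rv_*$ and $S(v_*)=\alpha\Phi_\nu(\kappa)=1$. The odd function
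\[
F(z):=\langle c^*,g_z\rangle=\alpha\sum_{n\text{ odd}}\frac{(g_{z_*})_n(g_z)_n}{\kappa-n}
\]
satisfies $F(z_*)=1$ and $F'(z_*)=\alpha z_*\,\partial_t\phi(\kappa,t_*)=0$. On $(0,1)$ it is the product of $(1-z^2)^{\nu/2}$ and a concave function, because the coefficients with $n\ge3$ are negative. So $\{F>0\}\cap(0,1)$ is an interval on which $\log F$ is strictly concave. Therefore $F\le1$ on $(0,1)$, with equality only at $z_*$. For $0<z<1$ we also have
\[
-F(z)\le\frac\alpha{3-\kappa}\sqrt{\Pi(t_*)\Pi(z^2)}<1 .
\]
Hence $M(c^*)=1=\langle c^*,v_*\rangle$, and the supremum is attained exactly at $\pm z_*$. All the terms on the right of \eqref{key} vanish for $c=c^*$, $v=v_*$ and $\tau=1$.

\emph{Step 3: reduction to a path.} Suppose that there is a continuous path from $g_0$ to $v_*$, in the convex hull of $\{\pm g_z:|z|<1\}$, along which $S\ge1$. We claim that \eqref{main1d} follows. Both $H$ and $M$ are invariant under $c\mapsto-c$ and $c_n\mapsto(-1)^nc_n$, so we may assume that $c_0,c_1\ge0$. The quantity $c_0(Rv)_1-c_1(Rv)_0$ equals $-c_1\le0$ at $v=g_0$ and $c_0c_1^*\ge0$ at $v=v_*$. It therefore vanishes at some point $v$ of the path. Since $S(v)\ge1$, we have $(v_0,v_1)\ne(0,0)$. So there is $\tau$ such that the first two entries of $c-\tau Rv$ vanish. For this $v$ and $\tau$, all four terms on the right of \eqref{key} are nonnegative.

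\emph{Step 4: the beginning of the path.} Put
\[
D(t):=1-S(g_{\sqrt t})=\sum_{n\ge1}\Big(1+\frac\alpha{n-\kappa}\Big)p_n(t),\qquad y(t):=\frac{D(t)}{p_1(t)} .
\]
The function $y$ is a power series. Its constant term $1-\frac\alpha{\kappa-1}$ is negative by \eqref{bounds}, and its other coefficients are positive. Thus $y'>0$ and $y$ is convex on $[0,1)$.

Assume first that $D(t_*)\le0$. We follow $g_z$ for $0\le z\le z_*$, and note that $S(g_z)>1$ for $0<z<z_*$. We then follow the segment from $g_{z_*}$ to $v_*$. The sequence $g_{z_*}-v_*$ is supported on the even indices, so $S(g_{z_*}-v_*)=-D(t_*)$ and
\[
S\big((1-\vartheta)v_*+\vartheta g_{z_*}\big)=1-\vartheta^2D(t_*)\ge1,\qquad0\le\vartheta\le1 .
\]
This is the required path. It covers the case $\alpha\le\frac14$. Indeed, \eqref{bounds} then gives $\kappa<\frac54$ and $p_0(t_*)>(\frac\nu{\nu+1})^\nu>\frac1e$, whence
\[
-D(t_*)=S(g_{z_*}-v_*)\ge p_0(t_*)-\frac\alpha{2-\kappa}>\frac1e-\frac13>0 .
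\]

In Steps 5 and 6 we may therefore assume that $\alpha=\kappa$ and $D(t_*)>0$. Then $y$ has a unique zero $t_0\in(0,t_*)$. Moreover $D=\sum_n\frac n{n-\kappa}p_n$, so that, by \eqref{pn},
\begin{equation}\label{ODE}
y(t)=\sum_{j\ge0}\frac{(\nu+1)_j}{j!}\,\frac{t^j}{j+1-\kappa},\qquad tD'=\eta+(\kappa-\eta)D .
\end{equation}

\emph{Step 5: the position of $t_0$.} We show that $\theta:=t_0/t_*$ satisfies
\begin{equation}\label{theta}
\frac\theta{1-\theta}>(\nu+2)\,\frac{t_*}{1-t_*} .
\end{equation}
Define $t_1$ by $(\nu+1)t_1=\frac{\nu+2}{2\nu+2}$, and let $l:=\log(1+\frac1\nu)$. For $j\ge1$ we have $\frac{(\nu+1)_j}{j!}\le(\nu+1)^j$ and $j+1-\kappa\ge j(2-\kappa)$. Using also $\kappa<\frac1{1-\pi_\nu}$, we obtain
\[
1+(\kappa-1)y(t_1)\ \le\ \frac{\kappa-1}{2-\kappa}\sum_{j\ge1}\frac1j\Big(\frac{\nu+2}{2\nu+2}\Big)^j\ \le\ \frac{\log2+l}{\pi_\nu^{-1}-2} .
\]
The inequality $\log(1+x)\ge\frac{2x}{2+x}$ for $x\ge0$ gives $(\nu+\frac12)l\ge1$. Hence
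\[
\pi_\nu^{-1}=e^{(\nu+1)l}\ge e^{1+l/2}\ge e+l>2+\log2+l .
\]
It follows that $y(t_1)<0$, that is, $t_0>t_1$. By \eqref{bounds}, $\theta>\frac{\nu+2}{2\nu+2}$ and $\frac{t_*}{1-t_*}<\frac1\nu$. These two inequalities give \eqref{theta}.

\emph{Step 6: the end of the path.} For $0\le u\le u_0:=-\log\theta$ put
\[
t_\pm:=t_*e^{\pm u},\qquad z_\pm:=\sqrt{t_\pm},\qquad D_\pm:=D(t_\pm),\qquad\eta_\pm:=\eta(t_\pm).
\]
By \eqref{theta} we have $\theta>t_*$, so $t_0\le t_-\le t_+<1$. Thus $D_+>0$, and $D_->0$ except at $u=u_0$. We first prove that
\begin{equation}\label{compare}
\frac{D_+}{\eta_+^2}>\frac{D_-}{\eta_-^2}\qquad\text{for }0<u<u_0 .
\end{equation}
For $t>t_0$,
\[
\frac{\nu D(t)}{\eta(t)^2}=\frac{y(t)}{t-t_0}\Big(1-\frac{t_0}t\Big)(1-t)^{\nu+2},
\]
and the first factor is positive and increasing, by the convexity of $y$. So it suffices to show that $\Lambda(\theta)>(\nu+2)\Lambda(t_*)$, where
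\[
\Lambda(x):=\frac12\log\frac{1-xe^{-u}}{1-xe^u}=\artanh X(x),\qquad X(x):=\frac{\sinh u}{x^{-1}-\cosh u} .
\]
Here $0<X(t_*)<X(\theta)<1$, since $t_*<\theta<e^{-u}$. By the convexity of $\artanh$ on $[0,1)$ and by \eqref{theta},
\[
\frac{\Lambda(\theta)}{\Lambda(t_*)}\ge\frac{X(\theta)}{X(t_*)}=\frac{t_*^{-1}-\cosh u}{\theta^{-1}-\cosh u}\ge\frac{t_*^{-1}-1}{\theta^{-1}-1}>\nu+2 .
\]
This proves \eqref{compare}.

The path follows $g_z$ for $0\le z\le\sqrt{t_0}$, where $S>1$ except at the two ends. It continues, as $u$ decreases from $u_0$ to $0$, with
\[
v(u):=\chi\,g_{z_-}-(1-\chi)\,g_{-z_+},\qquad\chi:=\frac{\sqrt{D_+}}{\sqrt{D_+}+\sqrt{D_-}} .
\]
Note that $v(u_0)=g_{\sqrt{t_0}}$ and $v(0)=v_*$. Put $G:=\sqrt{D_+D_-}$ and $T:=-S(g_{z_-},g_{-z_+})$. Since $\chi^2D_-=(1-\chi)^2D_+=\chi(1-\chi)G$, expanding $S(v(u))$ gives
\begin{equation}\label{Sv}
S(v(u))-1=2\chi(1-\chi)\,(T-1-G).
\end{equation}
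As $S(v_*)=1$, we have $T=1+G$ at $u=0$. The product $z_-z_+=t_*$ does not depend on $u$. By \eqref{gz}, $T$ is therefore a constant multiple of $(1-t_-)^{\nu/2}(1-t_+)^{\nu/2}$, and this constant is positive. From this and from \eqref{ODE} we get, for $0<u<u_0$,
\[
2\frac{d}{du}\log T=\eta_--\eta_+,\qquad2\frac d{du}\log G=\frac{\eta_+}{D_+}-\frac{\eta_-}{D_-}+\eta_--\eta_+ .
\]
Consequently
\begin{align*}
2(1+G)\frac d{du}\log\frac T{1+G}&=\eta_-\Big(1+\frac G{D_-}\Big)-\eta_+\Big(1+\frac G{D_+}\Big)\\
&=\big(\sqrt{D_+}+\sqrt{D_-}\big)\Big(\frac{\eta_-}{\sqrt{D_-}}-\frac{\eta_+}{\sqrt{D_+}}\Big),
\end{align*}
which is positive by \eqref{compare}. So $T>1+G$, and \eqref{Sv} gives $S(v(u))>1$ for $0<u<u_0$. This completes the path and the proof of \eqref{main1d}.

\emph{Step 7: the equality cases.} Let $c\ne0$ give equality. The symmetries of Step 3 preserve the lines $\R g_0$ and $\R c^*$, so we may again assume that $c_0,c_1\ge0$. With $v$ and $\tau$ as in Step 3, the identity \eqref{key} forces $c=\tau Rv$, $\tau\ne0$, $S(v)=1$ and $|\langle c,v\rangle|=M(c)$. If $v=g_0$ or $v=v_*$, we are done. By Steps 4 and 6, every other point of the path with $S(v)=1$ has the form
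\[
v=(1-\vartheta)v_*+\vartheta g_\zeta,\qquad0<\vartheta\le1,\quad\zeta>0,\quad D(\zeta^2)=0,
\]
where $\vartheta=1$ or $\zeta=z_*$. The vector $g_\zeta$ has positive weight in this convex combination, so $|\langle c,g_\zeta\rangle|=M(c)$. Hence $\zeta$ is a critical point of $z\mapsto S(v,g_z)$. But the derivative of this function at $\zeta$ is
\[
(1-\vartheta)F'(\zeta)-\vartheta\zeta D'(\zeta^2)=-\vartheta\zeta\,p_1(\zeta^2)\,y'(\zeta^2)\ne0 .
\]
This contradiction ends the proof.
\end{proof}

\section{Solenoidal fields: proofs of Theorems \ref{thm:chain} and \ref{thm:plane}}\label{sec:sol}

\subsection{The Fourier reduction}
For a tangent field $Y=(Y_1,\dots,Y_N)$ on $\bS^{N-1}$, consider the form $\sum_i\int_{\bS^{N-1}}|\nabla_\sigma Y_i|^2d\sigma$. By the Gauss formula, it is the squared $L^2$-norm of the covariant derivative of $Y$ plus $\int|Y|^2$. By Bochner's formula, it is thus the form of $\Delta_H-(N-3)$, where $\Delta_H\ge0$ is the Hodge Laplacian on $1$-forms. For $N\ge3$, the eigenvalues of $\Delta_H$ are $k(k+N-2)$ on the gradients of the spherical harmonics of degree $k\ge1$, and $(k+1)(k+N-3)$, $k\ge1$, on the coexact forms \cite{IT78}. For $N=2$ they are $k^2$, $k\ge0$. So the tangent fields have a real orthonormal basis $\cY$ that diagonalizes the form, with eigenvalues
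\[
\ell_Y=k(k+N-2)-(N-3)\quad\text{or}\quad\ell_Y=k(k+N-2)\qquad(k\ge1)
\]
if $N\ge3$, and $\ell_Y=k^2+1$ $(k\ge0)$ if $N=2$. All multiplicities are finite, and $\ell_Y\ge1$. The lowest eigenvalue has multiplicity at least $N$ if $N\ge3$, and it is simple if $N=2$. The numbers
\[
\nu_Y:=1+\tfrac12\sqrt{(N-2)^2+4\ell_Y+4m(N-1)}
\]
are those of \eqref{nuPT}.

Let $\widehat\bU$ be the unitary Fourier transform of $\bU$, write $\xi=\rho\sigma$ with $\rho=|\xi|$, and set
\[
\bW:=\rho^m\big(\operatorname{Re}\widehat\bU-\operatorname{Im}\widehat\bU\big).
\]
The real part of $\widehat\bU$ is even and its imaginary part is odd. So $\bW$ determines $\bU$, and $\bU$ is solenoidal if and only if $\xi\cdot\bW=0$. For $Y\in\cY$ and $n\ge0$, let $\bE_{Y,n}$ be the field for which
\begin{equation}\label{EYn}
\bW(\xi)=\sqrt2\,\rho^{-N/2}\,e_n^{\nu_Y}(\rho^2/2)\,Y(\sigma).
\end{equation}

\begin{proposition}\label{prop:diag}
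Let $N\ge2$ and $m\ge0$. The space $X_m$ consists of the sums $\bU=\sum c_{Y,n}\bE_{Y,n}$ for which the second series below converges, and
\begin{equation}\label{diag}
\|\bU\|^2=\sum_{Y,n}c_{Y,n}^2,\qquad\tfrac12\big(A(\bU)+B(\bU)\big)=\sum_{Y,n}(\nu_Y+2n)\,c_{Y,n}^2 .
\end{equation}
The dilation $\bU\mapsto\bU_\lambda$ replaces each $w_Y:=\sum_nc_{Y,n}e_n^{\nu_Y}$ by $w_Y(\lambda^{-2}\,\cdot)$.
\end{proposition}

\begin{proof}
Let $\bU$ be a solenoidal Schwartz field. The Fourier transform of $\nabla^m\bU$ is $i^m\sigma^{\otimes m}\otimes\rho^m\widehat\bU$, and we have $|\sigma^{\otimes m}|=1$ and $|\nabla_\xi\sigma^{\otimes m}|^2=m(N-1)\rho^{-2}$. By Plancherel's identity and the orthogonality of even and odd functions,
\[
\|\bU\|^2=\int|\bW|^2,\qquad A(\bU)=\int\rho^2|\bW|^2,\qquad B(\bU)=\int\Big(|\nabla\bW|^2+\frac{m(N-1)}{\rho^2}|\bW|^2\Big).
\]
Expand the tangent field $\bW$ as $\sum_Y\sqrt2\,\rho^{-N/2}w_Y(\rho^2/2)Y(\sigma)$. Then \eqref{change}, with $p=2$, $d=N-2$ and $\ell=\ell_Y+m(N-1)>0$, shows that $w_Y\in\cD_{\nu_Y}$ and
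\[
\|\bU\|^2=\sum_YI[w_Y],\qquad A(\bU)=2\sum_YP[w_Y],\qquad B(\bU)=2\sum_YQ_{\nu_Y}[w_Y].
\]
Every finite family of functions $w_Y\in C_c^\infty(0,\infty)$ comes from a solenoidal Schwartz field. So $\bU\mapsto(w_Y)$ extends to an isomorphism of $X_m$ onto $\bigoplus_Y\cD_{\nu_Y}$, and \eqref{diag} follows from Lemma \ref{lem:model}. Finally, $\bU_\lambda$ corresponds to $\lambda^{-N/2}\bW(\cdot/\lambda)$.
\end{proof}

The same computation applies to any solenoidal field with $A+B<\infty$, so such a field belongs to $X_m$ modulo polynomials of degree less than $m$. By \eqref{diag} and scaling, the best constant in \eqref{HUP} is $\omega_0=\min_Y\nu_Y$. Also $\cF_j=\operatorname{span}\{\bE_{Y,n}:\nu_Y+2n\le\omega_j\}$.

\subsection{Fixing the scale}
\begin{lemma}\label{lem:anchor}
Let $\bE_{Y,0}\in\cF_j$, and let $\bV\in X_m$ satisfy $w_Y=0$. Then
\[
\lim_{L\to\infty}\dist(L\bE_{Y,0}+\bV,\cF_j^{\dil})=\dist(\bV,\cF_j).
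\]
\end{lemma}

\begin{proof}
The dilations and the projection onto $\cF_j$ act on each component of $(w_Y)_{Y\in\cY}$ separately. So the squared distance on the left is $\inf_{\lambda>0}\big(L^2d_1(\lambda)+d_2(\lambda)\big)$, where
\[
d_1(\lambda):=\dist\big((\bE_{Y,0})_\lambda,\cF_j\big)^2,\qquad d_2(\lambda):=\dist(\bV_\lambda,\cF_j)^2 .
\]
By Lemma \ref{lem:model} with $\nu=\nu_Y$, we have $d_1(\lambda)=1-\sum_{n\le n_0}p_n(z^2)$, where $z=\frac{1-\lambda^2}{1+\lambda^2}$ and $n_0$ is the largest $n$ with $\nu_Y+2n\le\omega_j$. Hence $d_1$ is continuous, vanishes only at $\lambda=1$, and tends to $1$ as $\lambda\to0$ or $\infty$. Since $d_2$ is continuous and nonnegative, the infimum tends to $d_2(1)$.
\end{proof}

\subsection{Dimensions $N\ge3$}
\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $\bU^{(i)}$ be the component of $\bU$ in the eigenspace of $\omega_i$. By \eqref{diag},
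\[
\tfrac12\delta_2(\bU)=\sum_{i\ge1}(\omega_i-\omega_0)\|\bU^{(i)}\|^2,\qquad
\sum_{j\ge0}\beta_j\dist(\bU,\cF_j)^2=\sum_{i\ge1}(\beta_0+\dots+\beta_{i-1})\|\bU^{(i)}\|^2 .
\]
We apply this to $\bU_{\lambda_*}$, and use \eqref{transfer} and $\dist(\bU_{\lambda_*},\cF_j)\ge\dist(\bU,\cF_j^{\dil})$. This proves (i) and the sufficiency of \eqref{adm}.

For the necessity, fix $j$ and choose $(Y',n)$ with $\nu_{Y'}+2n=\omega_{j+1}$. Since $N\ge3$, there is $Y\ne Y'$ with $\nu_Y=\omega_0$. The field $\bU=L\bE_{Y,0}+\bE_{Y',n}$ satisfies
\[
\delta_1(\bU)\le\tfrac12\delta_2(\bU)=\omega_{j+1}-\omega_0\qquad\text{for all }L .
\]
By Lemma \ref{lem:anchor}, $\dist(\bU,\cF_i^{\dil})\to1$ as $L\to\infty$ for every $i\le j$. This gives \eqref{adm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
The value of the constant follows from Theorem \ref{thm:chain}(ii). Take $Y\ne Y'$ with $\nu_Y=\nu_{Y'}=\omega_0$, and let $\bU=\bE_{Y,0}+\bE_{Y',1}$. The space $\cF_J$ is spanned by fields with $n=0$. So Lemma \ref{lem:model} gives
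\[
\dist(\bU,\cF_J^{\dil})^2=2-\sup_{0\le t<1}\big(p_0(t)+p_1(t)\big)=1 .
\]
Therefore $2\le\delta_1(\bU)\le\frac12\delta_2(\bU)=2$.
\end{proof}

\begin{remark}\label{rem:ident}
For $m=0$ and $N\ge4$, the first five eigenvalues are $\nu_1^P<\nu_1^T<\nu_2^P<\nu_2^T<\nu_1^P+2$, and their differences are $\frac12\Lambda_1,\dots,\frac12\Lambda_4$. The four spaces of Theorem \ref{ThA} are spanned by minimizers of poloidal blocks and by toroidal Hermite functions \cite[Sections 3 and 4]{DDLLN1}. These are eigenfields, so the four spaces are contained in $\cF_0,\dots,\cF_3$, respectively. By \cite[Theorem 1.3]{DDLLN1}, a field orthogonal to the space contained in $\cF_j$ satisfies $\frac12(A+B)\ge\omega_{j+1}\|\cdot\|^2$. So the inclusions are equalities. The same argument applies to $N=3$, with \cite[Theorem 1.4]{DDLLN1}, and to $m=1$, with \cite[Theorem 1.2]{DDLLN2}. In each case the largest space used in those papers is $\cF_J$.
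\end{remark}

\subsection{The plane}
\begin{proof}[Proof of Theorem \ref{thm:plane}]
Here $\nu_k^P=1+\sqrt{k^2+m+1}$. Thus $\omega_0=\nu_0^P$, $\omega_1=\nu_1^P$, $J\ge1$, and
\[
\alpha:=\frac{\omega_1-\omega_0}2\le\frac{\sqrt2-1}2<\frac14 .
\]
Let $Y_0$ be the only element of $\cY$ with $\nu_{Y_0}=\omega_0$, and put $c:=(c_{Y_0,n})_{n\ge0}$. Let $\Sigma:=\omega_J-\omega_0+\beta$ be the sum of the constants in \eqref{plane}. We have to show that, for $\beta\ge0$, \eqref{plane} holds if and only if $\Sigma\le2\kappa$ and $\Sigma\le\omega'-\omega_0$.

Assume these two bounds. By \eqref{distM},
\[
\dist(\bU,\cF_0^{\dil})^2=|c|^2-M(c)^2+\sum_{Y\ne Y_0}\sum_nc_{Y,n}^2 .
\]
For $1\le j\le J$ we use $\dist(\bU,\cF_j^{\dil})\le\dist(\bU,\cF_j)$. The right-hand side of \eqref{plane} is then at most
\[
2\alpha\big(|c|^2-M(c)^2\big)+(\Sigma-2\alpha)\big(|c|^2-c_0^2\big)+\sum_{Y\ne Y_0}\sum_n\mu_{Y,n}c_{Y,n}^2 ,
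\]
where $\mu_{Y,n}=\nu_Y+2n-\omega_0$ if $\nu_Y+2n\le\omega_J$, and $\mu_{Y,n}=\Sigma\le\nu_Y+2n-\omega_0$ otherwise. By Theorem \ref{thm:1d} with $\nu=\omega_0$, the first two terms add up to at most $2\sum_nnc_n^2$. So the whole expression is at most $\frac12\delta_2(\bU)$, and \eqref{plane} follows from Section \ref{sec:transfer}.

Conversely, assume \eqref{plane}. Choose $Y\ne Y_0$ and $n$ with $\nu_Y+2n=\omega'$. Testing with $L\bE_{Y_0,0}+\bE_{Y,n}$ and using Lemma \ref{lem:anchor}, we get $\Sigma\le\omega'-\omega_0$. Next choose $Y_1$ with $\nu_{Y_1}=\omega_1$, and let
\[
\bV:=\sum_nc_n^*\bE_{Y_0,n},\qquad\bU:=L\bE_{Y_1,0}+\bV .
\]
Then $\dist(\bU,\cF_0^{\dil})^2=L^2+|c^*|^2-M(c^*)^2$. Since $c^*$ gives equality in \eqref{main1d} and $c_0^*=0$,
\begin{equation}\label{test}
\delta_1(\bU)-2\alpha\dist(\bU,\cF_0^{\dil})^2\le\tfrac12\delta_2(\bU)-2\alpha\dist(\bU,\cF_0^{\dil})^2=2(\kappa-\alpha)|c^*|^2 .
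\end{equation}
By Lemma \ref{lem:anchor}, $\dist(\bU,\cF_j^{\dil})\to\dist(\bV,\cF_j)$ as $L\to\infty$, for every $j\ge1$. For $j\le J$ the limit is $|c^*|$, and we obtain $\Sigma\le2\kappa$. For $j>J$ the limit is still positive, because $c^*$ has infinitely many nonzero entries. So if $\Sigma=2\kappa$, then \eqref{test} excludes any further term.

Finally, $2\kappa<2+2\alpha/e$ by \eqref{bounds}. For $m=1$ we have $\omega'-\omega_0=2+2\alpha$. For $m=0$ we have $\omega'-\omega_0=\sqrt{10}-1>2.16>2+(\sqrt2-1)/e$. Hence $\omega_0+2\kappa<\omega'$ in both cases.
\end{proof}

\section{The CKN inequalities: proofs of Theorems \ref{thm:2nd} and \ref{thm:1st}}\label{sec:CKN}

We expand $f$ in an orthonormal basis of spherical harmonics. The three integrals in \eqref{CKN2} split over the modes. So does the infimum in \eqref{stab2}, which we denote by $\mathsf d(f)^2$, because the extremals are radial. If $f_0$ is the radial part of $f$, then
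\begin{equation}\label{split}
\mathsf d(f)^2=\mathsf d(f_0)^2+\int_{\R^N}|\nabla(f-f_0)|^2dx .
\end{equation}

\subsection{The radial mode}
Recall that $q=2+2a$ and $\nu=2+\frac{N-2}q\ge2$. Let $f_0\in C_c^\infty(\R^N)$ be radial with $\int|\Delta f_0|^2|x|^{-2a}<\infty$. Put $s=r^q/q$ and $w(s)=|\bS^{N-1}|^{1/2}r^{N/2}f_0'(r)$. From $\Delta f_0=r^{1-N}(r^{N-1}f_0')'$ we get
\begin{gather*}
\int_{\R^N}\frac{|\Delta f_0|^2}{|x|^{2a}}=\int_0^\infty\big|(s^{\frac\nu2-1}w)'\big|^2s^{2-\nu}ds=\int_0^\infty\Big|w'+\frac{\nu-2}{2s}w\Big|^2ds,\\
\int_{\R^N}|x|^q|\nabla f_0|^2=P[w],\qquad\int_{\R^N}|\nabla f_0|^2=\frac{I[w]}q .
\end{gather*}
The function $s^{\nu/2-1}w$ vanishes at $0$, and $2-\nu<1$. So the weighted Hardy inequality gives $w/s\in L^2(0,\infty)$. Hence $w\in H_0^1(0,\infty)=\cD_\nu$, and the first integral equals $Q_\nu[w]$ by \eqref{ibp}. Conversely, every $w\in C_c^\infty(0,\infty)$ arises from some $f_0\in C_c^\infty(\R^N)$ that is constant near the origin. The radial part of $Z_a$ is thus identified with $\cD_\nu$.

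Write $w=\sum_nc_ne_n$. The functions $\varphi_0$ and $\varphi_*$ correspond to multiples of $g_0$ and $c^*$, and the dilates of $\varphi_0$ correspond to those of $e_0$. Since $N+4a+2=q\nu$, Lemma \ref{lem:model} gives $\delta_{2,a}(f_0)=2\sum_nnc_n^2$ and $q\,\mathsf d(f_0)^2=|c|^2-M(c)^2$. By Theorem \ref{thm:1d} with $\alpha=\kappa=\kappa(\nu)$,
\begin{equation}\label{radial}
\delta_{2,a}(f_0)\ \ge\ K_0\,\mathsf d(f_0)^2,
\end{equation}
with equality exactly for the multiples of $\varphi_0$ and of $\varphi_*$.

\subsection{The modes $k\ge1$}
These modes are treated in \cite[Section 6]{DDLLN1} and in \cite{Chen}. For completeness we include the argument, which is Hamamoto's completion of a square (see \cite{HOT}) written in the variable $r$.

A mode of degree $k\ge1$ of a test function has the form $f=r^kg(r)\phi(\sigma)$, where $\phi$ is a normalized spherical harmonic and $g$ is smooth, even and compactly supported. Put $n:=N+2k$ and $\mathcal Lg:=g''+\frac{n-1}rg'$. Integrating by parts,
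\begin{gather*}
\int_{\R^N}\frac{|\Delta f|^2}{|x|^{2a}}=\int_0^\infty|\mathcal Lg|^2r^{n-1-2a}dr,\qquad\int_{\R^N}|\nabla f|^2=\int_0^\infty|g'|^2r^{n-1}dr,\\
\int_{\R^N}|x|^q|\nabla f|^2=\int_0^\infty\big(r^2|g'|^2-kq\,g^2\big)r^{n-1+2a}dr=\int_0^\infty|rg'+\gamma_kg|^2r^{n-1+2a}dr .
\end{gather*}
The last equality holds because $\gamma_k^2-(n+2a)\gamma_k=-kq$. Moreover
\[
2\int_0^\infty\mathcal Lg\,(rg'+\gamma_kg)\,r^{n-1}dr=(n-2-2\gamma_k)\int_0^\infty|g'|^2r^{n-1}dr ,
\]
and $2\gamma_k+2-n=N+4a+2+C_k(N,a)$. Therefore
\begin{equation}\label{modek}
\delta_{2,a}(f)=C_k(N,a)\int_{\R^N}|\nabla f|^2dx+\int_0^\infty\big|r^{-a}\mathcal Lg+r^a(rg'+\gamma_kg)\big|^2r^{n-1}dr ,
\end{equation}
and this identity extends to the modes of any element of $Z_a$.

Let $k=1$. The last integral vanishes if and only if $g(r)=h(r^q/q)$, where
\[
sh''+\Big(\frac{N+q}q+s\Big)h'+\frac{\gamma_1}qh=0 .
\]
The solution regular at $0$ is ${}_1F_1(\frac{\gamma_1}q,\frac{N+q}q,-s)$. For any independent solution $|g'|$ is of order $r^{1-n}$ near $0$, so $\int|g'|^2r^{n-1}dr=\infty$. The regular solution gives an element of $Z_a$. Indeed, for $i\le2$ we have $(g-1)^{(i)}=O(r^{q-i})$ at $0$ and $g^{(i)}=O(r^{-\gamma_1-i})$ at infinity. Cutting off $g-1$ at $r\approx\varepsilon$ and $g$ at $r\approx R$ produces an error of squared norm $O(\varepsilon^{n+2a})+O(R^{n+2a-2\gamma_1})$, and $0<n+2a<2\gamma_1$. So, in degree one, the last integral in \eqref{modek} vanishes exactly for the functions $\psi_{\bm b}$.

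\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:2nd}]
The numbers $C_k(N,a)$ are positive and strictly increasing in $k\ge1$. By \eqref{radial}, \eqref{modek} and \eqref{split},
\[
\delta_{2,a}(f)\ \ge\ K_0\,\mathsf d(f_0)^2+K_1\int_{\R^N}|\nabla(f-f_0)|^2dx\ \ge\ \min\{K_0,K_1\}\,\mathsf d(f)^2 .
\]
The first inequality is an equality if and only if $f_0\in\R\varphi_0\cup\R\varphi_*$ and $f-f_0=\psi_{\bm b}$ for some $\bm b$. We have $\mathsf d(\varphi_*)>0$, since $K_0\mathsf d(\varphi_*)^2=\delta_{2,a}(\varphi_*)>0$. So both inequalities are equalities exactly for the functions listed in the theorem, and in each of the three cases one of these functions has $\mathsf d(f)>0$. Since $\mathsf d$ is invariant under $f\mapsto\lambda^{N/2-1}f(\lambda\,\cdot)$, the theorem follows from Section \ref{sec:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1st}]
Apply \eqref{change} with $\ell=k(k+N-2)$ to each mode of degree $k$, and put $\nu_k:=1+\sqrt{d^2+4k(k+N-2)}/|p|$. Let $c_{k,i,n}$ be the Laguerre coefficients of the $i$-th mode of degree $k$. By Lemma \ref{lem:model},
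\[
\tfrac12\delta_{2,a,b}(u)=\sum_{k,i,n}\Big(\frac{\nu_k-\nu_0}2+n\Big)c_{k,i,n}^2,\qquad\int_{\R^N}\frac{u^2}{|x|^{a+b+1}}dx=\frac1{|p|}\sum_{k,i,n}c_{k,i,n}^2 ,
\]
and every family of coefficients with a finite first sum occurs. Hence $\mathcal M$ consists of the radial functions with $w=\tau e_0(\lambda\,\cdot)$. If $c$ is the sequence of the radial mode, the infimum in the theorem equals
\[
\frac1{|p|}\Big(|c|^2-M(c)^2+\sum_{k\ge1}\sum_{i,n}c_{k,i,n}^2\Big).
\]
By Theorem \ref{thm:1d}, $\frac12\delta_{2,a,b}(u)$ is at least $|p|\min\{\kappa(\nu_0),\frac{\nu_1-\nu_0}2\}$ times this quantity. Equality holds for the radial function with $c=c^*$, or for a mode with $k=1$ and $n=0$, according to which number is the smaller. Section \ref{sec:transfer} completes the proof.
\end{proof}

\begin{remark}[The second term of the chain]
The estimate in \cite[Theorem 1.7]{DDLLN1} also contains the distance to a larger family $\cG_2^{\dil}$, whose radial part corresponds to the dilates of $\operatorname{span}\{e_0,e_1\}$. If $K_0\le K_1$, no such term can be added to \eqref{stab2}. Indeed, these dilates are the spaces $\operatorname{span}\{g_z,\partial_zg_z\}$. Their elements have the form $c_n=(\tau_0+\tau_1n)(g_z)_n$ if $z\ne0$, and they are supported in $\{0,1\}$ if $z=0$. None of them equals $c^*$, because $c_0^*=c_2^*=0\ne c_3^*$. As $z\to\pm1$, the distance from $c^*$ to these spaces tends to $|c^*|$, since dilates converge weakly to $0$. So the equality case $\varphi_*$ has positive distance to $\cG_2^{\dil}$.
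\end{remark}

\begin{remark}[Complex-valued functions]\label{rem:complex}
For complex sequences, the best constant in $\sum_nn|c_n|^2\ge\kappa\,(|c|^2-M(c)^2)$ is $\kappa=1$. The inequality holds because $M(c)\ge|c_0|$. Equality holds for $c=(1,i,0,\dots)$, for which $|\langle c,g_z\rangle|^2=p_0(z^2)+p_1(z^2)\le1$. Thus, for complex-valued functions and complex multiples of the extremals, the sharp constants in Theorems \ref{thm:2nd} and \ref{thm:1st} are obtained by replacing $\kappa(\cdot)$ by $1$. The real and imaginary parts play the roles of $Y$ and $Y'$ in the proof of Corollary \ref{cor:single}. One may compare with Wei and Wu \cite{WW}, who find the sharp constant $|1+b-a|$ for a CKN inequality with the radial derivative, whose extremals carry an arbitrary angular factor.
\end{remark}

\end{document}
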